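\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
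\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\Darb}{\mathrm{Darb}}
\newcommand{\Liouv}{\mathrm{Liouv}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Is}{\mathrm{Is}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dCrit}{dCrit}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The category of Darboux charts]{Gluing without isotopies:\\ the category of Darboux charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a derived Artin stack with an $n$-shifted exact symplectic form, $n<0$. We prove that the $\infty$-category of Darboux charts on an affine scheme smooth over $X$ is weakly contractible whenever it is non-empty. Global sections of a sheaf on $X$ are then the same as compatible families of sections on Darboux charts.

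For $n=-1$ and $X$ Deligne--Mumford, the contractibility theorem of Hennion, Holstein and Robalo divides the Darboux stack by quadratic bundles and by $\A^1$-isotopies. Our theorem uses no isotopies: it suffices to invert the embeddings of charts. It holds for algebraic as well as formal charts, and it implies an isotopic contractibility theorem for Artin stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
We work over $\C$. The Darboux theorem of Brav, Bussi and Joyce \cite{BBJ} presents a $(-1)$-shifted symplectic derived scheme, locally, as the derived critical locus of a function $f$ on a smooth scheme $U$. Any gluing construction in Donaldson--Thomas theory must control the choice of the chart $(U,f)$. Hennion, Holstein and Robalo \cite{HHR1} assemble the formal charts of a Deligne--Mumford stack $X$ into a \emph{Darboux stack}, and they isolate two kinds of ambiguity.

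\begin{example}\label{ex:ambiguities}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Adding a non-degenerate quadratic form in new variables does not change the derived critical locus.
\item A chart can have non-trivial automorphisms that fix the critical locus. One is given in \cite[\S1.1]{HHR1} for $f=x^3+y^4$; it sends $x$ to $x+y^4$.
\end{enumerate}
\end{example}

Their main theorem \cite[\S5.4]{HHR1} says that the quotient of the Darboux stack by quadratic bundles is contractible once $\A^1$-isotopic isomorphisms have been identified. The isotopies serve to remove (b). They come at a price, since the theorem only applies to invariants known to be isotopy invariant. For this reason \cite{HHR2} glues matrix factorizations only up to isotopy. The cases of Artin stacks and of shift $-2$ are raised in \cite{HHR1} and left open.

We show that (b) can be removed by (a) alone, provided that one uses all the embeddings of one chart in another.

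\begin{observation}\label{obs:move}
Let $t$ be a function on $U$ vanishing on the critical locus. Then both $(\id,0,0)$ and $(\id,t,0)$ are embeddings of charts
\[
(U,f)\longrightarrow (U\times\A^2,\ f+uv).
\]
The proof below uses embeddings of this kind to contract all loops and all higher spheres of charts.
\end{observation}

We therefore keep the non-invertible morphisms. Let $X$ be a derived Artin stack with an $n$-shifted exact symplectic form, $n<0$. For each affine $S$ smooth over $X$ we define an $\infty$-category $\Darb_X(S)$ of Darboux charts (Definition~\ref{def:darb}). If $n=-1$ and $S$ is \'etale over $X$, its objects are the exact symplectic presentations $S\simeq\dCrit(U,f)$ of \cite{HHR1}. Its morphisms are then those of \cite[\S4.4]{HHR1}, which are locally of the form $(U,f)\to(U\times Q,f+q)$. Letting $S$ vary gives an $\infty$-category $\Darb_X$ over the lisse-\'etale site $X_\lis$.

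\begin{maintheorem}[Contractibility without isotopies]\label{thm:A}
Let $X$ be a derived Artin stack, locally of finite presentation over $\C$, with an $n$-shifted exact symplectic form, $n<0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every affine $S$ smooth over $X$, the $\infty$-category $\Darb_X(S)$ is either empty or weakly contractible. It is non-empty Zariski locally on $S$, and always non-empty if $n$ is even.
\item For every hypercomplete sheaf of spaces $\cF$ on $X_\lis$, restriction is an equivalence
\[
\Gamma(X,\cF)\xrightarrow{\ \sim\ }\lim_{(S,U)\in\Darb_X^\op}\cF(S).
\]
\end{enumerate}
For $n=-1$ one may use formal, henselian or algebraic charts.
\end{maintheorem}

In particular, in the setting of \cite{HHR1}, inverting the morphisms of Darboux charts already gives the final stack on the \'etale site. Statement (i) holds on each affine, before any sheafification. It is a special case of Theorem~\ref{thm:main}, which treats arbitrary diagrams of affines over any finitely generated base ring.

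\begin{remark}
Inverting morphisms is not the same as dividing by the monoid of quadratic bundles. The quotient remembers a splitting of each embedding, while the localization does not. We make no claim about that quotient without isotopies. The space of splittings is contractible up to isotopy, and this gives the next result.
\end{remark}

\begin{maintheorem}[Isotopic contractibility]\label{thm:B}
Let $n=-1$, let $X$ be as in Theorem~\ref{thm:A}, and let $S$ be an affine scheme smooth over $X$ that admits a Darboux chart. Up to isotopy, quadratic bundles on $S$ act on formal Darboux charts by stabilization, and the quotient is contractible:
\[
\Darb_X^{\A^1}(S)\big/\Quad^{\A^1}(S)\simeq *.
\]
\end{maintheorem}

\begin{warning}
Theorem~\ref{thm:B} is the analogue for Artin stacks of the main theorem of \cite{HHR1}, with different conventions. We form the isotopic quotient on each $S$, using all families of objects, and our quadratic bundles carry no connection. In \cite{HHR1} it is formed on the big site of $X_\dR$, using constant families of objects, and the bundles are flat. We do not compare the two definitions. With ours the connection has to be forgotten, as Remark~\ref{rem:flat} shows.
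\end{warning}

\subsection{Application: gluing local invariants}
By Theorem~\ref{thm:A}(ii), a local invariant glues as soon as it is coherently functorial for morphisms of charts. It need not be isotopy invariant. Since algebraic charts are allowed, it need not be defined on formal schemes either. So the passage from algebraic to formal invariants, carried out in \cite[\S6.2]{HHR1} for invariants valued in sets and $1$-groupoids, can be bypassed at every categorical level.

In practice an invariant is functorial only up to the action of the normal quadratic bundle of an embedding. Corollary~\ref{cor:twist} treats this case and produces the obstruction to untwisting. Functoriality has to be checked for each invariant, and we do not do this for any new invariant here.

\subsection{Earlier work}
The Darboux stack and its description by Liouville structures are due to \cite{HHR1}. The Darboux theorem for all $n<0$ is due to \cite{BBJ}, and to \cite{BBBJ} for Artin stacks.

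Joyce \cite[Thm.~2.20]{Joyce} proved that two critical charts embed locally in a third. This is the classical form of the connectedness in Theorem~\ref{thm:A}. His device of writing a difference of potentials as a sum of products is used in Lemma~\ref{lem:sandwich}. Vanishing cycles are glued along embeddings in \cite{BBDJS}, where automorphisms are handled by an isotopy argument. Versions for families and for stacks appear in \cite{KKPS,Descombes}; these concern $1$-categorical invariants. The passage from quadratic forms to Grothendieck--Witt spaces in \cite{HS} is a linear relative of our theorem, but we do not use it.

\subsection{Outline}
Section~\ref{sec:charts} defines Darboux charts as the non-degenerate objects in a larger category of \emph{Liouville thickenings}. Section~\ref{sec:liouv} shows that this larger category is weakly contractible, by a sifted colimit computation. Section~\ref{sec:stab} uses Observation~\ref{obs:move} to show that the classifying space of Darboux charts is a retract of that of Liouville thickenings. Section~\ref{sec:app} deduces Theorems~\ref{thm:A} and~\ref{thm:B}.

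\subsection{Conventions and notations}
Degrees and Tor-amplitudes are \emph{homological}. A complex is $c$-connective if $\pi_i=0$ for $i<c$, and $\Omega^\infty$ denotes its underlying space. We write $|\cC|$ for the classifying space of an $\infty$-category $\cC$. We use Quillen's Theorem~A in the form \cite[4.1.3.1]{HTT}. We also use that $\Omega^\infty$ preserves sifted colimits of connective complexes \cite[1.4.3.9]{HA}.

Let $R$ be a finitely generated $\C$-algebra. Only \S\ref{sec:isotopies} needs $R\neq\C$. An \emph{algebra} is a connective commutative dg-algebra over $R$, and all geometry is relative to $R$. We fix a derived Artin stack $X$, possibly higher, locally of finite presentation over $R$. We also fix an $n$-shifted exact $2$-form
\[
\lambda\in\Omega^\infty\Gamma\bigl(X,\fib(d_\dR\colon\cO_X\to\LL_X)[n+1]\bigr),\qquad n<0,
\]
whose underlying $2$-form $\omega$ is non-degenerate \cite{PTVV}. We put
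\[
d=\lfloor -n/2\rfloor,\qquad\text{so that } n=-2d \text{ or } n=-2d-1.
\]
The site $X_\lis$ consists of the affine derived schemes $S=\Spec A$ smooth over $X$, with all morphisms over $X$ and the \'etale topology. For such an $S$, the algebra $A$ is finitely presented and $\TT_{S/X}$ is connective.

\section{The category of Darboux charts}\label{sec:charts}

\subsection{Thickenings}

\begin{reminder}[Hodge filtration; compare \cite{Bhatt}]\label{rem:hodge}
Let $C\to A$ be a map of algebras with $d$-connective fibre. Present $A$ as a quasi-free $C$-algebra $C[x_i]$ on generators of degree at least $d+1$. Consider the uncompleted de Rham algebra $C[x_i,d_\dR x_i]$ with its total differential $D$. It is also freely generated by the $x_i$ and the $Dx_i$, so it is quasi-isomorphic to $C$.

Its Hodge filtration is thus a multiplicative filtration $F^\bullet C$, functorial in the arrow $C\to A$. We have
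\[
F^1C=\fib(C\to A),\qquad C/F^2C=\fib(A\to\LL_{A/C}),\qquad \mathrm{gr}^kC=\Sym^k_A(\LL_{A/C}[-1]).
\]
In this model $F^kC$ is the $k$-th power of the ideal generated by the $d_\dR x_i$, which have degree at least $d$. Therefore:
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $F^kC$ is $kd$-connective;
\item\label{F2} every element of $\pi_{2d}F^2C$ is a finite sum of products $xy$ with $x,y\in\pi_dF^1C$.
\end{enumerate}
\end{reminder}

\begin{definition}
Let $\Alg_{\le d}$ be the $\infty$-category of finitely presented algebras $B$ such that $\LL_B$ has Tor-amplitude in $[0,d]$. Let $S=\Spec A\in X_\lis$. A \emph{skeleton} of $A$ is a map $B\to A$ with $B\in\Alg_{\le d}$ and with $d$-connective fibre.

If $d\geq1$ we put $B^\wedge=B$. If $d=0$, that is $n=-1$, then $B$ is a smooth $R$-algebra surjecting onto $\pi_0A$. In this case $B^\wedge$ denotes either the completion or the henselization of $B$ along the kernel. We fix one of the two choices, and speak of formal or henselian charts accordingly.

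A \emph{thickening} of $S$ is a map of the form $B^\wedge\to A$, for $B$ a skeleton. Thickenings span a full subcategory $\cT(S)$ of algebras over $A$.
\end{definition}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item A skeleton $B\to A$ extends canonically to $B^\wedge$, and $\LL_{A/B^\wedge}\simeq\LL_{A/B}$. For a map $A\to A'$ and a thickening $C'\to A'$, restriction is an equivalence
\[
\Map_{/A'}(B^\wedge,C')\simeq\Map_{/A'}(B,C').
\]
\item Let $C\to C'$ be a map of algebras with $d$-connective fibre. If $d=0$, assume that $C$ is discrete and henselian along the kernel of $C\to\pi_0C'$. Then every map $B\to C'$ with $B\in\Alg_{\le d}$ lifts to $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only the case $d=0$ needs proof. The map $B\to B^\wedge$ is flat and becomes an isomorphism over $\pi_0A$, so $\LL_{B^\wedge/B}\otimes\pi_0A=0$. This gives the statement on cotangent complexes. By induction along the Postnikov tower, it also shows that $B\to A'$ extends uniquely to a lift of $B^\wedge\to\pi_0A'$. So we may replace $A'$ by $\pi_0A'$. The claim is then the universal property of the completion or the henselization.

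(b) Suppose $d\ge1$. By \ref{F1}, $C=\lim_k C/F^kC$ is the limit of a tower of square-zero extensions of $C'$ by $d$-connective modules $M$. The obstructions to lifting lie in $\pi_0(\TT_B\otimes_B M[1])=0$.

Suppose $d=0$. Maps from a smooth algebra lift along henselian pairs \cite{Elkik}, so $B\to\pi_0C'$ lifts to $C$. As $B$ is smooth, two maps $B\to C'$ that agree on $\pi_0$ are homotopic.
\end{proof}

\subsection{Liouville structures}

\begin{definition}
Let $C\to A$ be a thickening of $S$. The form $\lambda$ restricts to a point of $\Omega^\infty((C/F^2C)[n+1])$. The space of \emph{Liouville structures} on $C$ is the space of its lifts to $C$:
\[
L(C)=\Omega^\infty(C[n+1])\times_{\Omega^\infty((C/F^2C)[n+1])}\{\lambda\}.
\]
A \emph{Liouville thickening} of $S$ is a pair $Y=(C,\eta)$ with $\eta\in L(C)$. We write $\cO_Y=C$ and $\eta_Y=\eta$. The \emph{potential} of $Y$ is the underlying point $f\in\Omega^\infty(C[n+1])$.
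\end{definition}

Since $2d+n+1\geq0$, the complex $F^2C[n+1]$ is connective. Hence $L(C)$ is a non-empty torsor under $\Omega^\infty(F^2C[n+1])$.

Let $\cT_X$ be the $\infty$-category of pairs $(S,C\to A)$, whose morphisms are commutative squares of algebras lying over morphisms of $X_\lis^\op$. Then $L$ is a functor from $\cT_X$ to spaces. We let $\Liouv_X$ be the opposite of the total category of the left fibration that it classifies. A morphism $(S',Y')\to(S,Y)$ of $\Liouv_X$ thus consists of:
\begin{itemize}
\item a map $S'\to S$ over $X$;
\item a compatible map $\cO_Y\to\cO_{Y'}$;
\item a path from the image of $\eta_Y$ to $\eta_{Y'}$.
\end{itemize}

\subsection{Darboux charts}

\begin{construction}
Let $Y=(C,\eta)$ be a Liouville thickening of $S$. Put $T=\TT_X|_S$ and $E_Y=\LL_{A/C}^\vee$, and consider $E_Y\to\TT_S\to T$. The restriction of $\omega$ to $E_Y$ is the image of $\lambda$ under
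\[
(C/F^2C)[n+1]\to F^2C[n+2]\to\mathrm{gr}^2C[n+2]=\textstyle\bigwedge^2\LL_{A/C}[n].
\]
So $\eta$ gives a null-homotopy of it, that is, an isotropic structure on $E_Y\to T$. This yields a map
\[
\alpha\colon T/E_Y\to E_Y^\vee[n].
\]
The \emph{defect} of $Y$ is the perfect complex $K_Y=\fib(\alpha)=E_Y^\perp/E_Y$. It is self-dual: $K_Y\simeq K_Y^\vee[n]$.

The complex $T/E_Y$ is an extension of $\TT_{S/X}[1]$ by $\TT_B\otimes_BA$, where $C=B^\wedge$. It is therefore $(-d)$-connective. The complex $E_Y^\vee[n-1]$ is $(d+n)$-connective. By self-duality, $K_Y$ has Tor-amplitude in $[-d-1,-d]$ if $n$ is odd. If $n$ is even, it is a vector bundle placed in degree $-d$.
\end{construction}

\begin{definition}\label{def:darb}
A \emph{Darboux chart} is a Liouville thickening whose defect is concentrated in the middle degree $n/2$. For even $n$ this is automatic. For odd $n$ it means $K_Y=0$, that is, $E_Y\to T$ is Lagrangian.

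Darboux charts span a full subcategory $\Darb_X\subseteq\Liouv_X$. For a functor $\cJ\to X_\lis$ we write $\Darb_\cJ\subseteq\Liouv_\cJ$ for the pullbacks to $\cJ$. When $\cJ$ is a single object $S$ we write $\Darb_X(S)$. We let $\cB\subseteq X_\lis$ be the full subcategory of those $S$ that admit a Darboux chart.
\end{definition}

\begin{observation}
For $n=-1$, $S$ \'etale over $X$ and formal thickenings, $L(C)$ is the space of Liouville structures over $\lambda$ of \cite[\S3.2]{HHR1}. It is shown there that the Lagrangian condition means $S\simeq\dCrit(U,f)$. Every smooth formal scheme is locally the completion of a smooth affine scheme. So our charts and their morphisms agree locally with those of \cite{HHR1}.

For $n=-2$, take a Darboux form of \cite{BBJ}, given by an isotropic section $s$ of an orthogonal bundle. The corresponding chart is the derived zero locus of $s$. Its potential is the shifted function given by pairing with $s$.
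\end{observation}

\begin{remark}
For even $n$ one must allow a defect. Let $V$ be a non-degenerate quadratic space and $X=V[-1]$, which is $(-2)$-shifted symplectic. A Lagrangian fibration of $X$ determines a subspace $W=W^\perp$ of $V$, namely the image of the homology of its relative tangent complex at the origin. Morphisms of Lagrangian fibrations preserve $W$. So the category of Lagrangian fibrations is empty if $\dim V$ is odd, and disconnected if $\dim V=2$.
\end{remark}

\begin{proposition}\label{prop:exist}
Let $R=\C$. Every $S\in X_\lis$ has a Zariski cover by objects of $\cB$. If $n$ is even, then $\cB=X_\lis$.
\end{proposition}

\begin{proof}
Skeleta exist by attaching cells, as recalled in the proof of Lemma~\ref{lem:skeleta}. Since $L(C)\neq\emptyset$, this settles the even case.

Let $n$ be odd and let $x\in S$ be a closed point. By \cite[Thm.~4.1]{BBJ}, after shrinking $S$ around $x$, the algebra $A$ is obtained from a smooth algebra by adjoining finitely many generators of positive degree, in such a way that the differential of $\Omega^1_A\otimes\C_x$ vanishes. Let $B$ be the subalgebra on the generators of degree at most $d$. Choose any Liouville structure on $B^\wedge$, and call the result $Y$.

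The homology of $E_{Y,x}$ is the part of the homology of $\TT_{S,x}$ in degrees $\le-d-1$. The map $\TT_{S,x}\to T_x$ is an isomorphism on homology in negative degrees. The form $\omega$ pairs $\pi_iT_x$ perfectly with $\pi_{n-i}T_x$, and $i\ge-d$ is equivalent to $n-i\le-d-1$. Hence $\alpha$ is an equivalence at $x$, and so on a neighbourhood of $x$.
\end{proof}

\section{Contractibility of Liouville thickenings}\label{sec:liouv}

The aim of this section is Proposition~\ref{prop:liouv}, in which non-degeneracy plays no role.

\subsection{Thickenings under a given algebra}

For a map $B_0\to A$, let $\cT(S)_{B_0/}$ be the $\infty$-category of factorizations $B_0\to C\to A$ with $C$ a thickening.

\begin{lemma}\label{lem:skeleta}
For every $B_0\to A$ with $B_0\in\Alg_{\le d}$, the $\infty$-category $\cT(S)_{B_0/}$ is weakly contractible.
\end{lemma}

\begin{proof}
We prove, by descending induction on $c\in\{0,\dots,d+1\}$, that the statement holds whenever $I_0=\fib(B_0\to A)$ is $(c-1)$-connective. For $c=0$ this is no condition.

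If $c=d+1$, then $B_0$ is a skeleton. By Lemma~\ref{lem:basic}(a), $B_0^\wedge$ is an initial object.

Let $c\le d$. We attach finitely many $c$-cells to obtain $B_0\to B_1\to A$, with $B_1\to A$ having $c$-connective fibre. For $c=0$, we adjoin polynomial variables that generate $\pi_0A$. For $c\geq1$, we attach cells along generators of the finitely generated $\pi_0B_0$-module $\pi_{c-1}I_0$.

The tensor power
\[
B_1^{(p)}=B_1\otimes_{B_0}\dots\otimes_{B_0}B_1\qquad(p+1\text{ factors})
\]
is obtained by attaching the same cells $p+1$ times. So it lies in $\Alg_{\le d}$, and its map to $A$ has $c$-connective fibre. The inductive hypothesis applies to it.

For $C\in\cT(S)_{B_0/}$, let $P(C)$ be the space of maps $B_1\to C$ under $B_0$ and over $A$. The obstruction to extending over a cell lies in $\pi_{c-1}F^1C=0$, so $P(C)$ is non-empty. Its \v Cech nerve therefore has contractible realization. Exchanging colimits, we get
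\[
\bigl|\cT(S)_{B_0/}\bigr|\simeq\colim_{[p]\in\Delta^\op}\ \colim_CP(C)^{p+1}\simeq\colim_{[p]\in\Delta^\op}\bigl|\cT(S)_{B_1^{(p)}/}\bigr|\simeq *.\qedhere
\]
\end{proof}

\subsection{The colimit of Liouville structures}

\begin{lemma}\label{lem:colim}
The $\infty$-category $\cT(S)$ is sifted, and $\colim_{C\in\cT(S)}L(C)\simeq*$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:skeleta} with $B_0=R$ shows that $\cT(S)$ is non-empty. By Lemma~\ref{lem:basic}(a), the category of cospans out of $B^\wedge$ and $B'^\wedge$ is $\cT(S)_{B\otimes B'/}$. It is weakly contractible, so $\cT(S)$ is sifted.

Let $R[x]$ be the free algebra on a generator of degree $d$, mapped to $0$ in $A$. It corepresents the functor $C\mapsto\Omega^\infty(F^1C[-d])$. By Lemma~\ref{lem:skeleta}, this functor has contractible colimit. The complexes $F^1C[-d]$ are connective and the colimit is sifted, so $\colim F^1C=0$. Thus $\colim C\simeq A$ as algebras.

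The functor $C\mapsto\LL_C\otimes_CA$ is a left adjoint, so $\colim\LL_{A/C}=0$. The fibre sequence $F^2C\to F^1C\to\LL_{A/C}[-1]$ now gives
\[
\colim F^2C=0.
\]

Regard $\lambda$ as a natural map of complexes $\C\to(C/F^2C)[n+1]$, and put
\[
M(C)=C[n+1]\times_{(C/F^2C)[n+1]}\C .
\]
This is an extension of $\C$ by $F^2C[n+1]$. So it is connective, and $\colim M(C)\simeq\C$. Hence $\colim\Omega^\infty M(C)$ is the discrete set $\C$. The space $L(C)$ is the union of the components of $\Omega^\infty M(C)$ lying over $1\in\C$. Its colimit is therefore a point.
\end{proof}

\begin{proposition}\label{prop:liouv}
For every functor $\cJ\to X_\lis$, the projection induces an equivalence $|\Liouv_\cJ|\simeq|\cJ|$.
\end{proposition}

\begin{proof}
Write $S_j=\Spec A_j$ for the image of $j$, and let $\pi\colon\cT_\cJ\to\cJ^\op$ be the pullback of $\cT_X$. We have $|\Liouv_\cJ|=\colim_{\cT_\cJ}L$. So it suffices to show that the left Kan extension $\pi_!L$ has contractible values.

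Its value at $j$ is the colimit of $L$ over the comma category $\pi/j$. We claim that $\cT(S_j)\to\pi/j$ is cofinal. An object of $\pi/j$ is a morphism $j\to j'$ of $\cJ$ together with a thickening $B^\wedge\to A_{j'}$. By Lemma~\ref{lem:basic}(a), the category of objects of $\cT(S_j)$ under it is $\cT(S_j)_{B/}$, formed with respect to $B\to A_{j'}\to A_j$. This is weakly contractible by Lemma~\ref{lem:skeleta}, which proves the claim. Lemma~\ref{lem:colim} now gives $(\pi_!L)(j)\simeq*$.
\end{proof}

\section{Stabilization and the contractibility theorem}\label{sec:stab}

\subsection{Hyperbolic stabilization}
In this subsection $n=-2d-1$ is odd. Liouville structures on $C$ then form a torsor under $\Omega^\infty(F^2C[-2d])$.

\begin{construction}\label{con:stab}
Let $R[u,v]$ be the free algebra on generators $u_1,v_1,\dots,u_k,v_k$ of degree $d$, augmented by $u_i,v_i\mapsto0$. Put
\[
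q=\textstyle\sum_i u_iv_i\in\Omega^\infty(F^2R[u,v][-2d]).
\]
For a Liouville thickening $Y=(C,\eta)$ we define
\[
Y\boxplus H_k=\bigl((C\otimes R[u,v])^\wedge,\ \eta+q\bigr).
\]
This is an endofunctor of $\Liouv_X$ over $X_\lis$. The isotropic complex of $Y\boxplus H_k$ is the orthogonal sum of $E_Y$ and $\cO_S^{2k}[-d-1]$. The second summand maps to zero in $T$ and carries the non-degenerate form $q$. So the defect is unchanged, and $-\boxplus H_k$ preserves Darboux charts.

By Lemma~\ref{lem:basic}(a), a morphism $W\to Y\boxplus H_k$ consists of:
\begin{itemize}
\item a map of thickenings $\theta\colon W\to Y$, not required to preserve Liouville structures;
\item a point $t\in\Omega^\infty(F^1\cO_W[-d])^{2k}$;
\item a path $\theta^*\eta_Y+q(t)\simeq\eta_W$.
\end{itemize}
Let $\Is_k(W)$ be the space of points $t$ as above, equipped with a null-homotopy of $q(t)$ in $\Omega^\infty(F^2\cO_W[-2d])$. This is a presheaf on $\Liouv_X$. We obtain a map
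\begin{equation}\label{eq:pairing}
\Map(W,Y)\times\Is_k(W)\to\Map(W,Y\boxplus H_k),\qquad(w,z)\mapsto\langle w,z\rangle,
\end{equation}
natural in both $W$ and $Y$. Since $L(\cO_W)$ is a torsor, a morphism lies in its image as soon as its component $\theta$ underlies a morphism of Liouville thickenings. The morphisms $\langle\id,0\rangle$ give natural transformations $Y\boxplus H_k\to Y\boxplus H_{k+1}$.
\end{construction}

The next lemma places a Darboux chart between any Liouville thickening and one of its stabilizations.

\begin{lemma}\label{lem:sandwich}
Let $S\in\cB$ and let $Y$ be a Liouville thickening of $S$. There are a Darboux chart $Z$ on $S$, an integer $k$, and morphisms
\[
Y\xrightarrow{\ \sigma\ }Z\xrightarrow{\ \rho\ }Y\boxplus H_k
\]
over the identity of $S$, such that $\rho\sigma\simeq\langle\id,z\rangle$ for some $z\in\Is_k(Y)$.
\end{lemma}

\begin{proof}
Write $\cO_Y=B^\wedge$ and choose a Darboux chart $U$ on $S$.

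\smallskip\noindent\emph{Step 1: mapping $Y$ to a chart.}
Lemma~\ref{lem:basic} gives a map of thickenings $\theta\colon Y\to U$. By \ref{F2} we can write
\[
\eta_Y-\theta^*\eta_U=\textstyle\sum_ix_iy_i\quad\text{in }\pi_{2d}F^2\cO_Y,\qquad x_i,y_i\in\pi_dF^1\cO_Y.
\]
The pairs $(x_i,y_i)$ define a morphism $\sigma\colon Y\to Z=U\boxplus H_j$, and $Z$ is a Darboux chart. We may append finitely many pairs $(a_l,0)$ with arbitrary $a_l\in\pi_dF^1\cO_Y$, because they do not change the sum.

\smallskip\noindent\emph{Step 2: making $\sigma$ an embedding.}
We choose the $a_l$ so that $\sigma^*\colon\cO_Z\to\cO_Y$ has $d$-connective fibre.

If $d\geq1$, take generators of the $\pi_0A$-module $\pi_dF^1\cO_Y$. Then $F^1\cO_Z\to F^1\cO_Y$ is a map of $d$-connective complexes that is surjective on $\pi_d$. Its fibre is $d$-connective and equals the fibre of $\sigma^*$.

If $d=0$, take generators $b_l$ of the $R$-algebra $B$. Choose $c_l\in\cO_U$ with the same image as $b_l$ in $\pi_0A$, and let $a_l$ lift $b_l-\theta^*c_l$. The image $C'\subseteq\cO_Y$ of $\sigma^*$ then contains the image of $B$. As a quotient of $\cO_Z$, the ring $C'$ is complete, respectively henselian, along the kernel of $C'\to\pi_0A$. So $B\to C'$ extends to $\cO_Y\to C'$. The composite $\cO_Y\to C'\subseteq\cO_Y$ is the identity, by uniqueness of extensions. Hence $\sigma^*$ is surjective.

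\smallskip\noindent\emph{Step 3: retracting.}
Apply Lemma~\ref{lem:basic}(b) to lift $B\to\cO_Y$ along $\sigma^*$. When $d=0$ the henselian hypothesis holds, because $\ker\sigma^*$ maps to zero in $\pi_0A$. By Lemma~\ref{lem:basic}(a), the lift defines a map of thickenings $r\colon Z\to Y$ with $r\sigma\simeq\id$.

By \ref{F2} again, $\eta_Z-r^*\eta_Y$ is a sum of $k$ products for some $k$. This promotes $r$ to a morphism $\rho\colon Z\to Y\boxplus H_k$. The $Y$-component of $\rho\sigma$ is the identity, so $\rho\sigma$ is of the form $\langle\id,z\rangle$.
\end{proof}

\begin{lemma}\label{lem:null}
Let $\cJ\to\cB$ be a functor, and put $\cC=\Darb_\cJ$ and $\cI=\Liouv_\cJ$. For $Y\in\cI$ write $\cC_{/Y}=\cC\times_\cI\cI_{/Y}$. Then for every $Y$ there is a $k$ such that the map
\[
|\cC_{/Y}|\to|\cC_{/Y\boxplus H_k}|
\]
induced by $\langle\id,0\rangle$ factors through a point, up to homotopy.
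\end{lemma}

\begin{proof}
Take $Z$, $\sigma$, $\rho$, $k$ and $z$ from Lemma~\ref{lem:sandwich}. For an object $w\colon W\to Y$ of $\cC_{/Y}$, consider the following zigzag in $\cC_{/Y\boxplus H_k}$:
\[
\bigl(W,\langle w,0\rangle\bigr)
\xrightarrow{\langle\id,0\rangle}
\bigl(W\boxplus H_k,\ w\boxplus H_k\bigr)
\xleftarrow{\langle\id,w^*z\rangle}
\bigl(W,\langle w,w^*z\rangle\bigr)
\xrightarrow{\ \sigma w\ }
\bigl(Z,\rho\bigr).
\]
All four objects lie in $\cC_{/Y\boxplus H_k}$, because $W$, $W\boxplus H_k$ and $Z$ are Darboux charts.

The assignments $w\mapsto0$ and $w\mapsto w^*z$ are sections of the presheaf $\Is_k$ over $\cI_{/Y}$. By the naturality of \eqref{eq:pairing}, each gives a natural transformation $W\to W\boxplus H_k$ of functors $\cI_{/Y}\to\cI$. Evaluating on the maps from $w$ to the final object $\id_Y$ shows that the first two arrows are natural transformations of functors $\cC_{/Y}\to\cC_{/Y\boxplus H_k}$.

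The third object is $w$ followed by $\langle\id,z\rangle\simeq\rho\sigma$. So the third arrow is natural as well. The first functor in the zigzag is the one in the statement, and the last one is constant.
\end{proof}

\subsection{The contractibility theorem}

\begin{theorem}\label{thm:main}
Let $n<0$ and let $R$ be any finitely generated $\C$-algebra. For every functor $\cJ\to\cB$ from a small $\infty$-category, the projection $\Darb_\cJ\to\cJ$ is cofinal. In particular $|\Darb_\cJ|\simeq|\cJ|$.
\end{theorem}

\begin{proof}
The comma category of the projection under $j$ is $\Darb_{\cJ_{j/}}$. So it suffices to show that $\cC=\Darb_\cJ$ is weakly contractible whenever $\cJ$ is. In that case $\cI=\Liouv_\cJ$ is weakly contractible, by Proposition~\ref{prop:liouv}. If $n$ is even, then $\cC=\cI$ and we are done.

Let $n$ be odd. The functor $G(Y)=|\cC_{/Y}|$ on $\cI$ is the left Kan extension of the constant functor $*$ on $\cC$. So the forgetful maps $G(Y)\to|\cC|$ induce an equivalence $\colim_\cI G\simeq|\cC|$. Put
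\[
G_\infty(Y)=\colim_kG(Y\boxplus H_k).
\]
By Lemma~\ref{lem:null}, applied to each $Y\boxplus H_m$, every term of this sequence maps to some later term through a point. Hence $G_\infty(Y)\simeq*$ for all $Y$, and $\colim_\cI G_\infty\simeq|\cI|\simeq*$.

The forgetful maps $G(Y\boxplus H_k)\to|\cC|$ are natural in both $Y$ and $k$. They give a factorization
\[
|\cC|\simeq\colim_\cI G\longrightarrow\colim_\cI G_\infty\longrightarrow|\cC|
\]
of the identity of $|\cC|$. So $|\cC|$ is a retract of a contractible space.
\end{proof}

\subsection{Algebraic charts}
Let $n=-1$. Define \emph{algebraic} Darboux charts as in Section~\ref{sec:charts}, with the smooth algebra $B$ in place of $B^\wedge$. Such a chart is a smooth affine scheme containing $S$, with a potential on it. If $S$ is \'etale over $X$, it is identified with an open and closed part of the derived critical locus.

\begin{proposition}\label{prop:alg}
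Theorem~\ref{thm:main} holds for algebraic charts.
\end{proposition}

\begin{proof}
Henselization is a functor $h\colon\Darb^{\mathrm{alg}}_\cJ\to\Darb^{\mathrm{hens}}_\cJ$. It suffices to show that it is cofinal.

Let $W=(B^\wedge,\eta)$ be a henselian chart. Write $B^\wedge=\colim B_\alpha$, the filtered colimit of the \'etale neighbourhoods of $\pi_0A$ in $B$. Each $B_\alpha\to A$ is a skeleton, with the same relative cotangent complex as $B$. So $L(B^\wedge)=\colim L(B_\alpha)$. After passing to a cofinal system, $\eta$ therefore comes from compatible algebraic charts $W_\alpha$.

If $Y$ is an algebraic chart, then $\cO_Y$ is finitely presented. Lemma~\ref{lem:basic}(a) thus gives $\Map(W,hY)\simeq\colim_\alpha\Map(W_\alpha,Y)$. The classifying space of the comma category $W/h$ is therefore
\[
\colim_Y\Map(W,hY)\simeq\colim_\alpha\ \colim_Y\Map(W_\alpha,Y)\simeq *.\qedhere
\]
\end{proof}

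\section{Applications: gluing and isotopies}\label{sec:app}

From now on $X$ is defined over $\C$.

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) follows from Theorem~\ref{thm:main} with $\cJ$ a point, together with Proposition~\ref{prop:exist}.

For (ii), Proposition~\ref{prop:exist} says that $\cB$ is a basis of $X_\lis$: every object has a cover by objects of $\cB$. A hypercomplete sheaf is the right Kan extension of its restriction to a basis \cite[Thm.~A.6]{Aoki}. So $\Gamma(X,\cF)\simeq\lim_{\cB^\op}\cF$. By Theorem~\ref{thm:main} with $\cJ=\cB$, the functor $\Darb_X\to\cB$ is cofinal, so this limit equals the limit over $\Darb_X^\op$.

The case of algebraic charts follows in the same way from Proposition~\ref{prop:alg}.
\end{proof}

\subsection{Normal bundles}
Let $n=-1$ for the rest of the paper. Write $\Quad(S)$ for the symmetric monoidal $\infty$-groupoid of non-degenerate quadratic bundles on $S$. Write $\Lag(S)$ for the $\infty$-category of Lagrangians $E\to T$ with $E^\vee$ perfect and $1$-connective. Its morphisms are the maps over $T$ preserving the isotropic structures. The following is a standard fact of algebraic surgery.

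\begin{lemma}\label{lem:linear}
Let $E\in\Lag(S)$. The functor $Q\mapsto(E\to E\oplus Q[-1])$ identifies $\Quad(S)$ with the $\infty$-groupoid of morphisms of $\Lag(S)$ with source $E$.
\end{lemma}

\begin{proof}
A factorization $E\to E'\to T$ with $E'/E=P$ amounts to a map $P\to T/E\simeq E^\vee[-1]$. An extension of the isotropic structure from $E$ to $E'$ consists of a null-homotopy of this map and a point of $\Omega^\infty(\bigwedge^2P^\vee[-2])$. So $E'$ is canonically the orthogonal sum $E\oplus P$, with $P\to T$ zero.

The complex $E'$ is Lagrangian exactly when the form on $P$ is non-degenerate. In that case $P\simeq P^\vee[-2]$, and $P^\vee$ is $1$-connective as a summand of $E'^\vee$. Hence $P=Q[-1]$ for a quadratic bundle $Q$.
\end{proof}

It follows that the nerve of $\Lag(S)$ is the bar construction for the action of $\Quad(S)$ on $\Lag(S)^\simeq$. We get a functor $\Lag(S)\to B\Quad(S)$, natural in $S$. A morphism of charts $(S',U')\to(S,U)$ induces a morphism $E_{U'}\to E_U|_{S'}$ in $\Lag(S')$. We call the associated quadratic bundle its \emph{normal bundle} $\nu$. Thus $\nu$ is a section, over $\Darb_X$, of the hypersheafification of $S\mapsto|B\Quad(S)|$. We denote this sheaf by $B\Quad$.

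\begin{corollary}\label{cor:twist}
The section $\nu$ descends to a canonical section $\mathfrak o_X\in\Gamma(X,B\Quad)$.

Suppose that $\Quad$ acts by equivalences on a hypercomplete sheaf $\cF$. Then every section of $\cF/\Quad$ over $\Darb_X$ lifting $\nu$ descends uniquely to a section over $X$ lifting $\mathfrak o_X$. A trivialization of $\mathfrak o_X$ turns it into a global section of $\cF$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:A}(ii) to $B\Quad$ and to $\cF/\Quad$. Since the action is by equivalences, the fibre of $\cF/\Quad\to B\Quad$ is $\cF$.
\end{proof}

The section $\mathfrak o_X$ is a counterpart of the universal orientation obstruction of \cite[\S6.4]{HHR1}. It is defined before any $\A^1$-localization.

\subsection{Isotopies}\label{sec:isotopies}
We now use formal charts and fix $S\in\cB$.

Consider presheaves of spaces on the category of affine spaces $\A^m$ and polynomial maps. For such a presheaf $P$, let $P^{\A^1}$ be its colimit. This is the realization of the values of $P$ on the algebraic simplices, and it commutes with finite products.

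Call a map $P\to P'$ \emph{acyclic} if $(P\times_{P'}\A^m)^{\A^1}\simeq*$ for every $\A^m\to P'$. Colimits are universal, so this holds if and only if every base change of the map becomes an equivalence under $(-)^{\A^1}$. Acyclic maps are therefore stable under composition and base change. If $f$ and $gf$ are acyclic, then so is $g$.

A map is acyclic if each of its pullbacks to an affine space has a section and a fibrewise $\A^1$-contraction onto that section. This covers non-empty torsors under presheaves of modules, which are contracted by scalar multiplication. A map is also acyclic if each such pullback is the classifying stack of a group admitting such a contraction.

Let $\cD(\A^m)$ be the $\infty$-category of Darboux charts on $S\times\A^m$, for the stack $X\times\A^m$ over $R=\cO(\A^m)$. Let $\cD_p$ be the presheaf of chains of $p$ composable morphisms in $\cD$. Let $\mathcal Q$ be the presheaf $\A^m\mapsto\Quad(S\times\A^m)$. We define
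\[
\Darb_X^{\A^1}(S)=\cD_0^{\A^1},\qquad\Quad^{\A^1}(S)=\mathcal Q^{\A^1}.
\]

\begin{proposition}\label{prop:acyclic}
The map $\cD_1\to\cD_0\times\mathcal Q$, sending a morphism to its source and its normal bundle, is acyclic.
\end{proposition}

\begin{proof}
To lighten the notation we write $S$ for $S\times\A^m$.

\smallskip\noindent\emph{Step 1: tubular neighbourhoods.}
Let $U\to V$ be a morphism of charts. By Lemma~\ref{lem:linear}, $E_V^\vee\to E_U^\vee$ is split surjective. So $\cO_V\to\cO_U$ is surjective on the conormal modules of $\pi_0A$. By completeness it is surjective, and $U\to V$ is a closed immersion of smooth affine formal schemes.

Let $\cD_1'$ classify morphisms $U\to V$ together with a vector bundle $N$ on $U$ and an isomorphism $V\simeq\widehat N$ under $U$. Here $\widehat N$ is the completion of $N$ along its zero section. Such data exist by formal smoothness, and $N$ is then the normal bundle of $U$ in $V$.

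So $\cD_1'\to\cD_1$ is a torsor under the group of automorphisms of $\widehat N$ that fix $U$ and induce the identity on $N$. Conjugation by the dilation $t$ of $N$ extends to $t=0$ and contracts this group to the identity. Hence $\cD_1'\to\cD_1$ is acyclic. It remains to show that $\cD_1'\to\cD_0\times\mathcal Q$ is acyclic.

\smallskip\noindent\emph{Step 2: Liouville structures on $\widehat N$.}
We have $\cO_{\widehat N}=\prod_k\Sym^kN^\vee$ and $\cO_{\widehat N}/F^2=\cO_U/F^2\oplus N^\vee|_S$. So a Liouville structure on $\widehat N$ extending $\eta_U$ is the pullback of $\eta_U$ plus a point
\[
(h_1,h_2,h_3,\dots)\in\Omega^\infty(F^1\cO_U\otimes N^\vee)\times\prod_{k\ge2}\Sym^kN^\vee .
\]
The proof of Lemma~\ref{lem:linear} attaches to it a quadratic form on $N|_S$. The Liouville structure is a Darboux chart exactly when this form is non-degenerate.

The terms $h_k$ with $k\geq3$ lie in $F^3$ and do not affect the form. The term $h_2$ changes the isotropic structure by a form pulled back from $E_V/E_U=N|_S[-1]$. So the form equals $c(h_1)+h_2|_S$, where $c(h_1)$ depends only on $U$, $N$ and $h_1$.

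\smallskip\noindent\emph{Step 3: conclusion.}
A point of $\cD_1'$ above $(U,(Q,q))$ therefore consists of the following successive choices:
\begin{enumerate}[label=(\arabic*)]
\item an extension $N$ of the vector bundle $Q$ from $S$ to $U$;
\item a point $h_1$;
\item a lift $h_2$ of $q-c(h_1)$ from $S$ to $U$;
\item the terms $h_k$ for $k\geq3$.
\end{enumerate}
In (1), an extension exists and is unique up to isomorphism, by completeness. Its automorphism group is $1+\Omega^\infty(F^1\cO_U\otimes\mathrm{End}\,N)$, which is contracted linearly. The choices (2) and (4) range over modules. The choice (3) ranges over a torsor under $\Omega^\infty(F^1\cO_U\otimes\Sym^2N^\vee)$, which is non-empty because $F^1\cO_U$ is connective. So $\cD_1'\to\cD_0\times\mathcal Q$ is a composite of four acyclic maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Normal bundles give a map of simplicial presheaves from $\cD_\bullet$ to the bar construction $B_\bullet\mathcal Q$. The map $\cD_p\to\cD_{p-1}\times\mathcal Q$ is a base change of the map in Proposition~\ref{prop:acyclic}. By induction on $p$,
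\[
\cD_p^{\A^1}\simeq\Darb_X^{\A^1}(S)\times\Quad^{\A^1}(S)^p .
\]
So $\cD_\bullet^{\A^1}$ is the bar construction of an action of $\Quad^{\A^1}(S)$ on $\Darb_X^{\A^1}(S)$. If $(N,q)$ is a quadratic bundle on a chart $(U,f)$, the zero section is a morphism $(U,f)\to(\widehat N,f+q)$ with normal bundle $(N,q)|_S$. Thus the action is stabilization.

The quotient is the realization of the bar construction. Exchanging colimits gives
\[
\colim_{[p]\in\Delta^\op}\cD_p^{\A^1}\simeq\colim_{\A^m}\,|\cD(\A^m)|.
\]
Each $\cD(\A^m)$ contains the constant families, so it is non-empty. By Theorem~\ref{thm:main} over $R=\cO(\A^m)$, it is weakly contractible. Hence the colimit is a point.
\end{proof}

\begin{remark}\label{rem:flat}
With the definition of isotopies used here, one cannot restrict to locally trivial flat quadratic bundles and horizontal isometries. The stalks of that monoid are $\Quad^{\A^1}(\Spec\C)$. By Theorem~\ref{thm:B}, the quotient by it is contractible at a point $x$ only if
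\[
\Quad^{\A^1}(\Spec\C)\to\Quad^{\A^1}_x
\]
is an equivalence after group completion.

Take $X=T^*[-1]\A^2$ and $x$ the origin. Let $\cO$ be the strict henselization of $\C[a,b]$ at the origin. Restrict to $\A^2$, forget the form, and use the homotopy invariance of the $K$-theory of $\cO$. This maps $\pi_2$ of the second group completion to $K_2(\cO)$, and then by $d\log$ to $\Omega^2_{\cO/\C}$. Classes coming from $\C$ map to zero. The hyperbolic image of the symbol $\{1+a,1+b\}$ maps to $2\,d\log(1+a)\wedge d\log(1+b)\neq0$. So the map is not surjective on $\pi_2$.
\end{remark}

\begin{thebibliography}{BBDJS}

\bibitem[Ao]{Aoki} K.~Aoki, \emph{Tensor triangular geometry of filtered objects and sheaves}, arXiv:2001.00319.

\bibitem[BBBJ]{BBBJ} O.~Ben-Bassat, C.~Brav, V.~Bussi and D.~Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. \textbf{19} (2015), 1287--1359.

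\bibitem[Bh]{Bhatt} B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem[BBDJS]{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce and B.~Szendr\H{o}i, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. \textbf{11} (2015), 85--151.

\bibitem[BBJ]{BBJ} C.~Brav, V.~Bussi and D.~Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. \textbf{32} (2019), 399--443.

\bibitem[De]{Descombes} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem[El]{Elkik} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[HS]{HS} F.~Hebestreit and W.~Steimle, \emph{Stable moduli spaces of hermitian forms}, arXiv:2103.13911.

\bibitem[HHR1]{HHR1} B.~Hennion, J.~Holstein and M.~Robalo, \emph{Gluing invariants of Donaldson--Thomas type, Part I: the Darboux stack}, arXiv:2407.08471.

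\bibitem[HHR2]{HHR2} B.~Hennion, J.~Holstein and M.~Robalo, \emph{Gluing invariants of Donaldson--Thomas type, Part II: matrix factorizations}, arXiv:2503.15198.

\bibitem[Jo]{Joyce} D.~Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. \textbf{101} (2015), 289--367.

\bibitem[KKPS]{KKPS} A.~A.~Khan, T.~Kinjo, H.~Park and P.~Safronov, \emph{Perverse pullbacks}, arXiv:2510.16563.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[PTVV]{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 271--328.

\end{thebibliography}

\end{document}
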